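# Sign and Range of the Interlayer Exchange Coupling Carried by Filled Valence Bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling of magnetic layers through the filled bands of a semiconductor is treated analytically, to all orders in the exchange and with spin–orbit interaction. For spacers with one Kramers doublet per atomic plane and exchange localized at the interfaces, opposite interface spins are proved to be the ground state at every thickness. An explicit criterion extends this to thick ferromagnetic and antiferromagnetic layers. For a Dirac spacer the coupling is obtained in closed form. For superlattices with any number of bands it behaves at large spacer thickness $n$ as $\Gamma n^{-3/2}e^{-2\kappa n}$, where $\Gamma$ is a sum of squares. This law requires a condition on the complex band structure, which we verify for sufficiently narrow gaps of the lead-salt type.

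## I. Introduction

Exchange coupling across a nonmagnetic spacer was first seen in metallic trilayers [1]. There it is understood as spin-dependent interference of electrons near the Fermi level [2]. It also occurs in EuS/PbS [3] and EuTe/PbTe [4] superlattices (SLs), which have almost no free carriers. In these structures it has been attributed to the filled valence bands.

Dugaev *et al.* [5] studied the magnetic polarization of a narrow-gap IV–VI quantum well. Blinowski and Kacman [6] computed the total valence energy of a fitted tight-binding Hamiltonian without spin–orbit terms. In every SL they examined, the spins on the two sides of a spacer preferred to be opposite, and the coupling fell roughly exponentially with thickness. The method was later applied to other spacers and to (Ga,Mn)As [7]. Being numerical, these results do not show whether the sign depends on the fit, or what the decay law is.

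General sign rules are known for half-filled bipartite lattices and other systems with chiral symmetry [8,9]. Bouzerar [10] recently extended the bipartite rule to arbitrary exchange strength, for small rotations about an assumed ferrimagnetic state. These rules make the coupling between equivalent sites ferromagnetic. They do not apply to an ionic semiconductor, where the cation–anion energy difference breaks the required symmetry. The Lieb–Mattis theorem [11] needs no such symmetry, but it concerns the total spin of a one-dimensional system without spin-dependent forces.

In this paper we prove the rule of Ref. [6] for whole classes of Hamiltonians, with spin–orbit coupling and without chiral symmetry, and we determine the decay law. Theorem 1 covers every thickness and all spin directions. Theorem 2 gives the full thickness dependence for a Dirac spacer. Theorem 3 covers thick spacers with any number of bands. To our knowledge these results are new.

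Several tools are borrowed. We use the multiple-scattering form of the energy [2,9], Schoenberg's positivity property of reciprocals of real-rooted functions [12], and Kohn's branch point [13]. Our use of inversion is related to the reflection argument of Kenneth and Klich [14]. General boundary conditions for a Dirac slab have been studied in Casimir physics [15].

Section II specifies the structures. Section III contains the models, proofs and results. The last section compares them with earlier calculations and with experiment.

## II. Constituent layers and superlattice geometry

We consider (EuX)$_m$/(PbX)$_n$ structures, X = S or Te, on a common rock-salt lattice with constant $a_0$. One stacking step is $\ell=a_0/2$ for growth along [001] and $\ell=a_0/\sqrt3$ along [111]. The lead salts have a narrow direct gap $2\Delta$ at the four L points. Near each point two Kramers doublets form a massive Dirac spectrum [16], with velocity $v_l$ along the valley axis and $v_t>v_l$ across it.

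The Eu spins are treated as classical vectors, collinear within each layer. They are parallel throughout an EuS layer and alternate from plane to plane in an EuTe (111) layer. We work at zero temperature in the one-electron approximation. The in-plane wave vector $\mathbf k$ is conserved.

For both growth axes, the middle of every layer contains an inversion centre of the lattice. Inversion $I$ leaves spins unchanged, while time reversal $\Theta$ reverses them. This defines two configurations:

- In **P**, each magnetic layer is the image of its neighbour under inversion through the spacer between them.
- In **AP**, it is that image with all spins reversed.

The spins facing each other across a spacer are thus parallel in P and opposite in AP. We set
$$\Delta E=\mathcal E_{\rm P}-\mathcal E_{\rm AP}$$
per spacer and unit area, so that the usual coupling constant has magnitude $|J_1|=|\Delta E|/2$. The rule of Ref. [6] is the statement $\Delta E>0$.

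## III. Tight-binding models

Energy differences can be read from secular determinants. Let $D,D'$ be monic polynomials with real roots, none equal to $E_0$, and let $D/D'=1+O(z^{-2})$. Write $\mathcal E[D]$ for the sum of $\varepsilon-E_0$ over the roots $\varepsilon<E_0$. The two polynomials have the same sum of roots. Using $\min(x,0)=(x-|x|)/2$ and $\int\ln(1+x^2/\omega^2)\,d\omega=2\pi|x|$, we obtain
$$\mathcal E[D]-\mathcal E[D']=-\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,\ln\left|\frac{D}{D'}\right|_{z=E_0+i\omega}.\tag{1}$$

### A. Trilayer with one doublet per plane

At fixed $\mathbf k$, let the spacer with its two interface planes be a chain $j=1,\dots,N$, $N\ge2$. Each plane carries one Kramers doublet, and neighbouring planes are joined by invertible $2\times2$ matrices $T_j$. The on-site and hopping blocks may depend on $j$ and $\mathbf k$.

Each magnetic layer is a finite collinear system without spin–orbit coupling. It may have any number of orbitals, but it is joined only to the adjacent interface plane. Let $\mathbf e_L,\mathbf e_R$ be the directions of the spins facing the spacer. Eliminating a magnetic layer adds to its interface plane a scalar self-energy and a term $\frac12\delta(z)\,\mathbf e\cdot\boldsymbol\sigma$, where
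$$\delta(z)=\delta_\infty+\sum_p\frac{w_p}{z-p}.\tag{2}$$
The coefficients are real, and $p$ runs over the levels of the isolated layer. We denote its characteristic polynomial by $\beta(z)$.

We treat two cases.

- **Case I.** There is no spin–orbit coupling, so all blocks of the chain are scalars. No spatial symmetry is required.
- **Case II.** The chain has arbitrary spin–orbit terms. Apart from the spin directions, the structure is invariant under $I$ and $\Theta$, with $\delta_L=\delta_R=\delta$ and $\beta_L=\beta_R=\beta$.

For example, a (111) rock-salt spacer with $p$ orbitals and nearest-neighbour hopping splits into three chains of Case I, because bonds along the cube axes do not mix $p_x,p_y,p_z$.

We assume that the trilayer is an insulator. That is, $E_0$ has levels on both sides but is not itself a level for any $\mathbf k,\mathbf e_L,\mathbf e_R$.

The interior planes $2,\dots,N-1$ have doubly degenerate levels, by spin or $I\Theta$ symmetry. Their characteristic polynomial is therefore a square, $P^2$. Eliminating these planes and the magnetic layers gives
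$$\det(z-H)=\beta_L\beta_RP^2\det\begin{pmatrix}X&u\\u'&Y\end{pmatrix},$$
with $X=x+\mathbf x\cdot\boldsymbol\sigma$ and $Y=y+\mathbf y\cdot\boldsymbol\sigma$.

In Case I, $u$ and $u'$ are scalars, $\mathbf x=-\frac12\delta_L\mathbf e_L$ and $\mathbf y=-\frac12\delta_R\mathbf e_R$.

In Case II, $I\Theta$ preserves $\mathbf k$ and exchanges the end planes. It gives $u=\sigma_yu^T\sigma_y$ and the same relation for $u'$, so both are again scalars. It also gives $Y=\sigma_yX^T\sigma_y$ for the parts independent of the spin directions. Hence, for some vector $\mathbf g(z)$,
$$x=y,\qquad \mathbf x=\mathbf g-\tfrac12\delta\,\mathbf e_L,\qquad \mathbf y=-\mathbf g-\tfrac12\delta\,\mathbf e_R .$$

For $N>2$, $u=-T_1G_{2,N-1}T_{N-1}$, where $G$ is the interior resolvent. The minor complementary to this corner block is block triangular. Jacobi's theorem on minors then gives $\det u=\prod_j\det T_j/P^2$, which also holds for $N=2$. Since $u$ is scalar, $u=\eta/P$ with a constant $\eta\ne0$. Hermiticity gives $u'=\bar\eta/P$.

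With $\lambda=|\eta|^2/P^2$, the $4\times4$ determinant is
$$\det(XY-\lambda)=(x^2-\mathbf x^2)(y^2-\mathbf y^2)-2\lambda(xy+\mathbf x\cdot\mathbf y)+\lambda^2 .\tag{3}$$
Let $\theta$ be the angle between $\mathbf e_L$ and $\mathbf e_R$. In Case I the only term that depends on it is $-\frac12\lambda\delta_L\delta_R\cos\theta$. When $x=y$, Eq. (3) can be rearranged as
$$(x^2-\mathbf x^2-\lambda)(x^2-\mathbf y^2-\lambda)-\lambda(\mathbf x+\mathbf y)^2 .\tag{4}$$
In Case II the spin–orbit vector $\mathbf g$ cancels from the last term, which becomes $-\lambda\delta^2\cos^2(\theta/2)$. Both cases thus give the exact identity
$$\det(z-H)=D_1D_2\,(1-cR),\qquad R=\frac{|\eta|^2\,\delta_L\beta_L\,\delta_R\beta_R}{D_1D_2},\tag{5}$$
with $c=\cos^2(\theta/2)$ and $R=O(z^{-2})$.

In Case I, $D_1$ and $D_2$ are the characteristic polynomials of the two spin channels of the antiparallel trilayer. In Case II, setting $\mathbf y=-\mathbf x$ in Eq. (4) shows that $D_1^2$ and $D_2^2$ are the characteristic polynomials of the configurations $(\mathbf e_L,-\mathbf e_L)$ and $(-\mathbf e_R,\mathbf e_R)$. In either case $D_1$ and $D_2$ are monic and have only real roots.

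### B. The sign at every thickness

We impose either of two conditions on the magnetic layers.

**(a) Interface exchange.** For each layer, $\delta\beta$ is a nonzero constant. This covers a direct exchange splitting of the interface plane. It also covers hybridization with one spin-polarized orbital, such as a majority-spin $f$ level, for which $\delta=V_{pf}^2/(z-\varepsilon_f)$.

**(b) Deep well.** Some interval around $E_0$ contains no level of the isolated magnetic layers. Within it, each of $D_1,D_2$ has at least three roots on each side of $E_0$. If $\varepsilon_-<E_0<\varepsilon_+$ are the nearest roots of $D_1$, the left layer satisfies
$$|\delta_L(E_0)|>2(\varepsilon_+-\varepsilon_-)\Lambda,\qquad \Lambda=\sum_p\frac{|w_p|}{\operatorname{dist}(p,[\varepsilon_-,\varepsilon_+])^2}.\tag{6}$$
The right layer satisfies the same inequality with $D_2$.

Inequality (6) says that the spin splitting varies little across the gap of the well. Condition (b) allows any magnetic layer thickness and any collinear order.

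We also need $R(E_0)>0$. In Case II this is automatic. The numerator is a nonzero square, and $D_1(E_0)$ turns into $D_2(E_0)$ without vanishing as the spins rotate.

In Case I we assume that $\delta_L(E_0)\delta_R(E_0)>0$ and that the spacer has a closed shell. By this we mean that the number of occupied levels exceeds that of the isolated magnetic layers by an even number. Counting the roots above $E_0$ then gives $\beta_L\beta_R/(D_1D_2)>0$ at $E_0$, so $R(E_0)>0$.

Finally, $1-cR(E_0)$ never vanishes and equals 1 for antiparallel spins. Hence $cR(E_0)<1$.

**Positivity.** Call a function $F$ *positive* if
$$F(E_0+i\omega)=\int e^{i\omega\tau}\,d\rho(\tau)$$
for a finite, nonzero measure $\rho\ge0$. Call it *strictly positive* if it is also integrable in $\omega$ and the continuous density of $\rho$ vanishes nowhere. Multiplication of functions corresponds to convolution of measures. A product of positive functions is therefore positive, and it is strictly positive if one factor is.

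For real $\varepsilon\neq E_0$, the function
$$f_\varepsilon(z)=\frac{\varepsilon-E_0}{\varepsilon-z}$$
is positive. Its measure is an exponential density on $\tau>0$ if $\varepsilon>E_0$, and on $\tau<0$ otherwise. The product of two such factors from opposite sides of $E_0$ is strictly positive.

A zero $p$ can be absorbed by a pole $\varepsilon$ lying between $E_0$ and $p$, because
$$\frac{p-z}{p-E_0}\,f_\varepsilon=\alpha+(1-\alpha)f_\varepsilon,\qquad \alpha=\frac{\varepsilon-E_0}{p-E_0}\in(0,1].\tag{7}$$

Under (a), $R=R(E_0)\prod f_\varepsilon$, with the product over the roots of $D_1D_2$. So $R$ is strictly positive.

Under (b), write $\beta_L\beta_R=Z_1Z_2$. In Case I, $Z_i$ collects the magnetic-layer levels in the spin channel of $D_i$. In Case II, $Z_1=Z_2=\beta$.

If $Z_i$ has $r$ roots in a closed interval, then $D_i$ has at least $r-2$ there. To see this in Case I, take the span of the $r$ magnetic-layer eigenvectors and require that hopping onto planes 1 and $N$ vanish. This imposes two linear conditions. On the remaining subspace $\|(H-E_c)\psi\|\le h\|\psi\|$, where $E_c$ and $h$ are the centre and half-width of the interval. The min–max principle gives the claim. In Case II there are $2r$ eigenvectors and four conditions, and every root of $D_i$ is a double level.

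Order the zeros $p_1\le p_2\le\dots$ of $Z_i$ and the roots $\varepsilon_1\le\varepsilon_2\le\dots$ of $D_i$ above $E_0$. There are at least $3+(r-2)$ roots in $(E_0,p_r]$, so $\varepsilon_{r+1}\le p_r$. We pair $p_r$ with $\varepsilon_{r+1}$ as in Eq. (7), and proceed likewise below $E_0$. This uses all the zeros and leaves $\varepsilon_\pm$ free.

It remains to treat the factor $\delta_L(z)/[(\varepsilon_+-z)(z-\varepsilon_-)]$, where we may take $\delta_L(E_0)>0$. By partial fractions, its density for $\tau>0$ is
$$\frac{\delta_L(\varepsilon_+)}{\varepsilon_+-\varepsilon_-}\,e^{-(\varepsilon_+-E_0)\tau}+\sum_{p>E_0}\frac{w_p\,e^{-(p-E_0)\tau}}{(p-\varepsilon_+)(p-\varepsilon_-)} .$$
Equation (2) gives $|\delta_L(\varepsilon_+)-\delta_L(E_0)|\le(\varepsilon_+-\varepsilon_-)\Lambda$. By Eq. (6), the first coefficient then exceeds $\Lambda$. The moduli of the other coefficients sum to at most $\Lambda$, and their exponentials decay faster. The density is therefore positive. The same argument applies for $\tau<0$ and to the right layer. So $R$ is strictly positive under (b) as well.

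It follows that $|cR(E_0+i\omega)|\le cR(E_0)<1$, and the logarithm in Eq. (1) can be expanded. Each integral $\int R^l\,d\omega/2\pi$ is the density of a strictly positive function at $\tau=0$. We have proved the following.

**Theorem 1.** *Under the assumptions above, at every $\mathbf k$ where (a) or (b) holds,*
$$\mathcal E(\mathbf e_L,\mathbf e_R)=\frac{\mathcal E(\mathbf e_L,-\mathbf e_L)+\mathcal E(-\mathbf e_R,\mathbf e_R)}2+\sum_{l\ge1}K_l\cos^{2l}\frac\theta2,\tag{8}$$
$$K_l=\frac1l\int\frac{d\omega}{2\pi}\,R(E_0+i\omega)^l>0 .$$
*If this is so for almost all $\mathbf k$, every ground state has $\mathbf e_R=-\mathbf e_L$, and $\Delta E>0$ along every spin axis. In Case I the $K_l$ do not depend on the directions, so every positive power of $\cos\theta$ enters the energy with a positive coefficient.*

The statement about $\Delta E$ uses time reversal, which equates the two antiparallel energies after integration over $\mathbf k$. Under (a) the theorem holds for every $N$ and for any exchange strength that leaves the trilayer insulating.

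Some condition on the levels of the magnetic layers is necessary. Take $N=3$, unit hoppings, zero site energies, $E_0=0$ and equal weak splittings $\delta$ at the ends. Attach one further orbital, also at zero energy, to plane 3 by a unit hopping. To lowest order,
$$R=\frac{\delta^2z^2}{(z^4-3z^2+1)^2},$$
which is negative for imaginary $z\ne0$. The coupling is ferromagnetic. It stays so when the extra level is shifted slightly, although $R(E_0)$ is then positive.

### C. Dirac spacer

The continuum model of one valley is $H=\Delta\tau_z+\tau_x\boldsymbol\sigma\cdot\mathbf p$ in a slab of thickness $d$, with $\hbar v=1$ and $\Delta\ge0$. An anisotropic valley takes this form after a linear change of coordinates. Write the conduction and valence spinors as $i\sigma_z\chi$ and $\varphi$. Put $\mathbf k'=\hat{\mathbf z}\times\mathbf k$ and $\hat k=\mathbf k'\cdot\boldsymbol\sigma$. Along the growth axis,
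$$\varphi'=\hat k\varphi+(\Delta-z)\chi,\qquad \chi'=(\Delta+z)\varphi-\hat k\chi .$$

Impenetrable magnetic layers are represented by the current-conserving conditions $\chi=A_L\varphi$ on the left and $\chi=-A_R\varphi$ on the right, with $A_{L,R}=a+\mathbf b_{L,R}\cdot\boldsymbol\sigma$. Configuration P has $\mathbf b_L=\mathbf b_R=\mathbf b$, and AP has $\mathbf b_R=-\mathbf b$. We assume $a>b=|\mathbf b|>0$. The energy difference of the Dirac seas is defined by Eq. (1), applied to the secular functions with $E_0=0$.

Let $\gamma^2=k^2+\Delta^2-z^2$, $C=\cosh\gamma d$, $S=\gamma^{-1}\sinh\gamma d$ and $B=S(\Delta-z)$. Propagating the left condition across the slab gives the secular matrix
$$\mathsf M=S(\Delta+z)+(C-S\hat k)A_L+A_R(C+S\hat k+BA_L).$$
Since $C^2-\gamma^2S^2=1$,
$$B\,\mathsf M=(C-S\hat k+BA_R)(C+S\hat k+BA_L)-1 .$$
Equation (4) with $\lambda=1$ now yields
$$\det\mathsf M=Q(\mathbf b_L)\,Q(-\mathbf b_R)-|\mathbf b_L+\mathbf b_R|^2,$$
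$$Q(\mathbf b)=2aC+S\,[(1+g)\Delta+(1-g)z-2\,\mathbf b\cdot\mathbf k'],$$
where $g=a^2-b^2$. Reversing $\mathbf k$ exchanges $Q(\mathbf b)$ and $Q(-\mathbf b)$, so
$$\Delta E=-\int\frac{d^2k\,d\omega}{(2\pi)^3}\,\ln|1-R|_{z=i\omega},\qquad R=\frac{4b^2}{Q(\mathbf b)Q(-\mathbf b)} .\tag{9}$$

On the imaginary axis $C$ and $S$ are positive, and $S^2k^2\le C^2-1$. Hence $\operatorname{Re}Q(\mathbf b)\operatorname{Re}Q(-\mathbf b)\ge4(gC^2+b^2)$. This gives $R(0)>0$ and
$$|R|\le\frac{b^2}{gC^2+b^2}<1 .\tag{10}$$

The function $Q^2$ is the secular function of the self-adjoint AP problem. Thus $Q$ is a real entire function of order one with only real zeros. It oscillates as $z\to\pm\infty$, so it has zeros of both signs. Hadamard's factorization gives
$$Q(0)/Q(z)=e^{\alpha z}\prod_\varepsilon f_\varepsilon(z)\,e^{-z/\varepsilon}$$
with real $\alpha$. The exponentials only translate the measure $\rho$, and a convergent product of positive functions is positive by Lévy's continuity theorem. Separating one pole on each side shows that $R$ is strictly positive. As before, $\Delta E>0$.

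We now rescale $\mathbf k$ and $\omega$ by $d$. Equation (10) gives continuity in $\Delta d$ by dominated convergence. For $\Delta d\gg1$ the integral concentrates at $k=\omega=0$, where
$$R\simeq\frac{16b^2}{(1+2a+g)^2}\,e^{-2\Delta d}\,e^{-d(k^2+\omega^2)/\Delta}.$$
Performing the Gaussian integral and restoring units completes the proof of the next result.

**Theorem 2.** *The coupling per valley is given by Eq. (9) and has the form*
$$\Delta E=\frac{\hbar v}{d^3}\,\Phi(d/\xi),\qquad \xi=\frac{\hbar v}{\Delta}.$$
*For every direction of $\mathbf b$, the function $\Phi$ is continuous and strictly positive on $[0,\infty)$. For $d\gg\xi$,*
$$\Delta E\simeq\frac{2\hbar v\,b^2}{[(1+a)^2-b^2]^2}\,\frac{e^{-2d/\xi}}{(\pi\xi d)^{3/2}} .$$

### D. Superlattices with any number of bands

Let $H_0$ be any finite-range tight-binding Hamiltonian of the spacer crystal that is invariant under $I$ and $\Theta$. A magnetic layer of fixed thickness $m$, with its interfaces, is a perturbation $V$ confined to finitely many planes. Decoupled auxiliary orbitals can be added if Eu and Pb have different bases. There is no restriction on the strength or orbital content of $V$. We write $\bar V$ for its time reverse.

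Let $q$ be the Bloch phase per stacking step. Because of $I\Theta$ symmetry, $\det[z-H_0(q,\mathbf k)]$ is the square of a Pfaffian $\mathcal N(z,q,\mathbf k)$. A simple root of $\mathcal N$ in $q$ is a simple pole of the resolvent, with residue of rank two. We make two assumptions.

**(H1)** The energy $E_0$ separates occupied from empty states. It belongs to the spectrum of neither $H_0$ nor $H_0+V$.

**(H2)** For $z=E_0+i\omega$ and real $\mathbf k$, all roots obey $|\operatorname{Im}q|\ge\kappa>0$. Equality holds only at finitely many valleys $\nu$, where $\omega=0$ and $(\mathbf k,\operatorname{Re}q)$ is a time-reversal-invariant momentum. There the root is simple, $\partial q/\partial z=0$, and $|\operatorname{Im}q|$ has a nondegenerate minimum in $(\omega,\mathbf k)$. Valleys with the same $\mathbf k$ have different tilts $\nabla_{\mathbf k}\operatorname{Re}q$.

Thus $E_0$ is the branch point of the slowest evanescent doublet. Assumption (H2) concerns only the bulk spacer, and we verify it below for a narrow gap.

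Let $G=(z-H_0)^{-1}$. Shifting the contour in $q$ bounds its elements over $j$ steps by a constant times $e^{-(\kappa-\epsilon)|j|}/(1+|\omega|)$, for any small $\epsilon>0$. By (H1), the scattering matrix $t=V(1-GV)^{-1}$ is bounded on the integration line. So is $\bar t$, formed from $\bar V$.

The secular determinant factorizes into single-layer determinants and $\det(1-\mathcal T\mathcal G)$. Here $\mathcal T$ contains the scattering matrices, and $\mathcal G$ the propagators between different layers. The single-layer energies are equal in P and AP after integration over $\mathbf k$. For large $n$ we have $\|\mathcal T\mathcal G\|<1$, so both configurations are insulators with the same electron number.

We expand the logarithm in Eq. (1). The first order vanishes. In second order, each pair of adjacent layers contributes the integral of $\operatorname{Tr}(t_LG_{LR}t_RG_{RL})$. All other terms are $O(e^{-3(\kappa-\epsilon)n})$ per layer, uniformly in the number of layers.

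In P the adjacent pairs are $(t,ItI)$ or $(\bar t,I\bar tI)$. In AP they are $(t,I\bar tI)$ or $(\bar t,ItI)$. In each configuration the two alternatives have equal energy by time reversal. Averaging them and writing $\delta t=t-\bar t$, we find
$$\Delta E=\frac12\int\frac{d^2k\,d\omega}{(2\pi)^3}\operatorname{Tr}\big[\delta t\,G_{LR}\,I\,\delta t\,I\,G_{RL}\big]+O(e^{-3(\kappa-\epsilon)n}).\tag{11}$$

By (H2) and compactness, only the valley poles $q_\nu^\pm$ near the valley points contribute at the rate $e^{-2\kappa n}$. Here $\pm$ labels the half-plane of $q$. A term with both propagators in valley $\nu$ carries the factor $e^{-2n\kappa_\nu}$, where
$$\kappa_\nu(z,\mathbf k)=(q_\nu^+-q_\nu^-)/2i .$$
This function is real for real $z$. By inversion, it is even in $\mathbf k$ about the valley. It is therefore stationary there, and its Hessian $M_\nu$ in $(\omega,\mathbf k)$ is real and positive definite.

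Set $(\omega,\mathbf k-\mathbf k_\nu)=\mathbf s/\sqrt n$. The nondegenerate minimum provides a Gaussian bound, and the integral gives
$$(4\pi n)^{-3/2}(\det M_\nu)^{-1/2}e^{-2\kappa n}$$
times the amplitude at the valley. A term involving two different valleys has an extra factor $e^{i\sqrt n\,\mathbf u\cdot\mathbf s}$, where $\mathbf u\neq0$ is the difference of their tilts. It is of smaller order by the Riemann–Lebesgue lemma.

To find the amplitude, let $G^\nu_{LR}$ be the contribution of one pole at the valley point. Hermiticity and inversion give
$$G^\nu_{RL}=(G^\nu_{LR})^\dagger=I\,G^\nu_{LR}\,I .$$
Hence $W=G^\nu_{LR}I$ is a Hermitian operator on the left layer, and the trace in Eq. (11) equals $\operatorname{Tr}(\delta t\,W)^2$.

The operator $W$ has rank at most two. It commutes with $\Theta$, which maps this pole to itself. By Kramers' theorem its nonzero eigenvalues are equal, so
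$$W=\pm\zeta_\nu e^{-\kappa n}\Pi_\nu .$$
Here $\Pi_\nu$ projects onto a doublet, and $\zeta_\nu\ge0$ does not depend on $n$. Since $\delta t$ is Hermitian at $z=E_0$, the amplitude is nonnegative. This proves the following.

**Theorem 3.** *Under (H1) and (H2), for any $m$ and for ferromagnetic or antiferromagnetic layers,*
$$\Delta E=[\Gamma+o(1)]\,n^{-3/2}e^{-2\kappa n}\qquad(n\to\infty),\tag{12}$$
$$\Gamma=\frac1{2(4\pi)^{3/2}}\sum_\nu\frac{\zeta_\nu^2}{\sqrt{\det M_\nu}}\operatorname{Tr}\big[(\Pi_\nu\,\delta t\,\Pi_\nu)^2\big]\ge0 .$$

Equality $\Gamma=0$ requires that, in every valley, the layer and its spin-reversed copy reflect the slowest doublet identically. The magnetic material and its thickness enter Eq. (12) only through the amplitude.

**Verification of (H2) for a narrow gap.** Let $H_0$ be cubic and depend analytically on $\Delta$. Suppose that at $\Delta=0$ its gap closes only at the L points, in Dirac cones with $0<v_l<v_t$. Outside fixed small neighbourhoods of the cones, $|\operatorname{Im}q|$ has a positive lower bound independent of small $\Delta$.

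Near a cone, measure $z$ from the gap centre and $(q,\mathbf k)$ from the L point. The Weierstrass preparation theorem reduces $\mathcal N=0$ to
$$(q-q_0)^2+F=0 .$$
The functions $q_0(z,\mathbf k)$ and $F(z,\mathbf k)$ are real analytic, and are respectively odd and even in $\mathbf k$. To leading order, $F$ is $\ell^2(\Delta^2-z^2)/(\hbar v_n)^2$ plus a positive definite form in $\mathbf k$. Here $v_n^2=v_l^2\cos^2\phi+v_t^2\sin^2\phi$, and $\phi$ is the angle between the valley and growth axes.

The valleys with the largest $v_n$ are equivalent by symmetry. They are all four for [001] and the three oblique ones for [111]. Choose $E_0$ at the maximum of their $F(z,0)$, and call this maximum $\kappa^2$. Then $\partial q/\partial z=0$ there. In the remaining [111] valley, $F(E_0,0)>\kappa^2$.

With $r^2=\omega^2+k^2$, Taylor's formula gives $\operatorname{Re}F\ge\kappa^2+c_1r^2$ and $|\operatorname{Im}q_0|\le c_2r^2$. The constants are positive and independent of $\Delta$. For small $\Delta$ and small neighbourhoods,
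$$|\operatorname{Im}q|\ge(\kappa^2+c_1r^2)^{1/2}-c_2r^2\ge\kappa+c_3r^2,\qquad c_3>0 .$$

For [111] the valleys have distinct $\mathbf k$. For [001] they share $\mathbf k$ in mirror pairs, whose tilts differ because $v_l\ne v_t$. So (H2) holds for all sufficiently small $\Delta>0$. To leading order in $\Delta$,
$$\kappa_{001}=\frac{\sqrt3\,a_0\Delta}{\hbar\sqrt{4v_l^2+8v_t^2}},\qquad \kappa_{111}=\frac{\sqrt3\,a_0\Delta}{\hbar\sqrt{v_l^2+8v_t^2}} .\tag{13}$$

## IV. Comparison with earlier calculations and experiment

### A. Ferromagnetic EuS/PbS structures

For ferromagnetic layers, $\Delta E>0$ is the antiferromagnetic coupling observed in Ref. [3]. Our results show that this sign survives the spin–orbit interaction omitted in Ref. [6]. Equation (13) gives $\kappa_{111}>\kappa_{001}$, in line with the faster decay computed there for [111] growth. In Case I, Theorem 1 also fixes the biquadratic term: it favours perpendicular spins but never cants the ground state.

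The measured samples are not in the asymptotic regime. A gap of about 0.3 eV and a band-edge mass of about $0.09m_0$ give $\xi\approx24$ Å, while the spacers discussed in Ref. [6] are 4.5–23 Å thick. Theorem 2 gives $d^{-3}$ behaviour for $d\ll\xi$. The slope of an exponential fit in this range should therefore not be identified with $2\kappa$.

The values computed in Ref. [6] for $n=1,2,3$ are $|J_1|=0.77$, 0.33 and 0.18 mJ/m². Multiplied by $(n+2)^3$, they become 20.8, 21.1 and 22.5. This is only suggestive, because the offset is adjusted and the continuum model omits intervalley reflection.

### B. Antiferromagnetic EuTe/PbTe structures

Configuration AP doubles the chemical period for odd $m$ and preserves it for even $m$. The preferred order is therefore out of phase for odd $m$ and in phase for even $m$, whatever the parity of $n$. This agrees with the samples with even $n$ discussed in Ref. [6].

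Samples with nominally odd $m$ and odd $n$ appeared to be in phase. Where Theorem 1 applies, or Theorem 3 with $\Gamma>0$ and large $n$, neither a refit of the parameters nor spin–orbit coupling can produce that order. This supports the structural explanation suggested in Ref. [6].

In conclusion, the preference for opposite interface spins does not rest on a particular fit. With one doublet per plane and interface exchange, it follows at every thickness from the reality of the energy levels. With any number of bands and a sufficiently narrow gap, it follows at large thickness from inversion symmetry and Kramers degeneracy.

We have not proved the sign for very thin spacers in a general multiband model, nor tested (H2) on a specific fitted Hamiltonian. The magnitude of the coupling still requires material parameters, and lateral interface disorder is outside our treatment.
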